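\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Locus configurations of rank greater than eight]{Classification of complex locus configurations of rank greater than eight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the irreducible locus configurations of complex hyperplanes, linear or affine, in every rank greater than eight. These are the arrangements admitting a rational Baker-Akhiezer function in the sense of Chalykh, Feigin and Veselov. We do the same for the generalised locus configurations of Berest and Chalykh, whose multiplicities may be complex. There are exactly three families: the three-species Calogero-Moser systems of types $A$ and $BC$, and a new integrable many-body system with poles on the mirrors of the complex reflection group $G(6,1,M)$. The root system $E_8$ shows that the bound on the rank is sharp. The proof rests on a theorem of Sylvester-Gallai type for finite sets of vectors in a complex Euclidean space.
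\end{abstract}

\maketitle

\section{Introduction}

In 1977 Airault, McKean and Moser \cite{AMM} found that the poles of the rational solutions of the KdV equation move on the locus
$$\sum_{j\neq i}(x_i-x_j)^{-3}=0.$$
A multidimensional version of these equations came out of the theory of Baker-Akhiezer functions, begun by Chalykh and Veselov \cite{CV90} in 1990. It concerns the operators
\begin{equation}\label{L}
L=\Delta-\sum_{\alpha\in\A}\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{\alpha(x)^2}
\end{equation}
with poles on finitely many hyperplanes $\alpha(x)=0$ in $\C^n$. Chalykh, Feigin and Veselov \cite{CFV99} proved that a rational Baker-Akhiezer function exists precisely when the hyperplanes and the multiplicities $m_\alpha\in\N$ satisfy an overdetermined algebraic system. Its solutions, the \emph{locus configurations}, give algebraically integrable Schr\"odinger operators and wave equations obeying Huygens' principle. Berest and Chalykh \cite{BC} extended the notion to complex multiplicities, and showed that $L$ is completely integrable for every linear \emph{generalised locus configuration}.

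The basic problem of the theory is to find all these configurations. Linear locus configurations in the plane are described by the work of Berest and Lutsenko \cite{BL,Ber}; see also \cite{CFV99,Mul,FJ}. In higher dimensions, real configurations with equal multiplicities are Coxeter \cite{CFV99}, and those consisting of vectors $a_ie_i-a_je_j$ were listed in \cite{CV01}. Further examples were constructed in \cite{CFV98,SV,Fei,GR,BC}, and the classification is stated as an open problem in \cite{BC}. For this reason results such as the evaluation of the generalised Macdonald-Mehta integrals by Feigin, Halln\"as and Veselov \cite{FHV} were obtained for the \emph{known} arrangements.

In this paper we solve the problem for irreducible configurations of rank at least nine, with no assumption of reality or symmetry. Let $h_1,h_2,h_3$ be non-zero complex numbers with $h_1+h_2+h_3=0$, put $\sigma=h_1h_2h_3$, and choose $\mu_1,\dots,\mu_M\in\{h_1,h_2,h_3\}$. We show that only three families of operators occur. The first was found by Gaiotto and Rap\v{c}\'ak \cite{GR}:
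\begin{equation}\label{LA}
L_A=\sum_{i=1}^M\mu_i\partial_i^2+\sum_{i<j}\frac{2\sigma}{\mu_i\mu_j(x_i-x_j)^2}.
\end{equation}
The second has a further parameter $\ell\in\C$ and is the $BC$ version due to Berest and Chalykh \cite{BC}:
\begin{equation}\label{LB}
L_{BC}=\sum_{i=1}^M\mu_i\partial_i^2+\sum_{i<j}\frac{2\sigma}{\mu_i\mu_j}\left(\frac1{(x_i-x_j)^2}+\frac1{(x_i+x_j)^2}\right)-\sum_{i=1}^M\frac{\ell^2-\mu_i^2}{4\mu_ix_i^2}.
\end{equation}
The third has no continuous parameters and, for $M\geq3$, appears to be new:
\begin{equation}\label{LG}
L_G=\sum_{i=1}^M\partial_i^2+36\sum_{i<j}\frac{x_i^2x_j^2(x_i^6+x_j^6)}{(x_i^6-x_j^6)^2}+\frac{19}{12}\sum_{i=1}^M\frac1{x_i^2}.
\end{equation}
For integer multiplicities it follows that the list of locus configurations in \cite{CFV99,CV01} is complete in these ranks. The bound on the rank cannot be lowered, because of $E_8$. We do not classify the configurations of ranks three to eight.

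The main step uses very little of the locus equations. They imply that the plane spanned by two non-orthogonal vectors $\alpha,\beta\in\A$ contains a third vector of $\A$ which is not orthogonal to $\alpha$. We prove that in rank at least nine this property alone forces all vectors to have the form $e_i-\zeta e_j$ or $e_i$, where the $e_i$ are orthogonal and $\zeta$ is a root of unity. Thus the underlying matroid is essentially a Dowling geometry \cite{Dow}. For real lines at angles $60^\circ$ and $90^\circ$ this goes back to the classification of star-closed systems by Cameron, Goethals, Seidel and Shult \cite{CGSS}.

Over $\C$ the bilinear form has no positivity. We replace it by an inequality of de Borbon and Panov \cite{dBP1,dBP2}, which is related to the complex Sylvester-Gallai theorem \cite{Kel,DSW,KL}. It bounds the proportion of non-orthogonal pairs by $4/r$ in dimension $r$ (Section \ref{Spairs}). We then show that in any system not of the above form, the vectors lying outside two given hyperplanes span almost the whole space (Section \ref{Scrit}). A double count proves that these two facts are incompatible for $r\geq9$ (Section \ref{Scount}). After that the locus equations can be solved explicitly (Section \ref{Ssolve}).

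\section{Locus configurations and the classification theorem}

For affine-linear functions $\alpha,\beta$ on $\C^n$ let $(\alpha,\beta)$ be the standard bilinear product of their gradients. A \emph{configuration} is a finite set $\A$ of pairwise non-proportional affine-linear functions with $(\alpha,\alpha)\neq0$, together with complex numbers
$$c_\alpha=m_\alpha(m_\alpha+1)\neq0.$$
Rescaling the functions $\alpha$ does not change the operator \eqref{L}. The \emph{rank} of $\A$ is the rank of its Gram matrix; it equals $n$ if the gradients span $\C^n$. We call $\A$ \emph{irreducible} if it is not a union of two non-empty mutually orthogonal parts.

The \emph{locus equations} at $\alpha\in\A$ are
\begin{equation}\label{locus}
\sum_{\beta\in\A\setminus\{\alpha\}}\frac{c_\beta(\beta,\beta)(\alpha,\beta)^{2j-1}}{\beta(x)^{2j+1}}\equiv0\quad\text{on the hyperplane }\alpha(x)=0.
\end{equation}
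We say that $\A$ is a \emph{generalised locus configuration} if each $\alpha\in\A$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $c_\alpha=m_\alpha(m_\alpha+1)$ with $m_\alpha\in\N$, and \eqref{locus} holds for $j=1,\dots,m_\alpha$;
\item \eqref{locus} holds for all $j\geq1$, that is, $L$ is invariant under the orthogonal reflection in the hyperplane $\alpha(x)=0$.
\end{enumerate}
If every $\alpha$ satisfies the first condition, $\A$ is a \emph{locus configuration} \cite{CFV99}. The locus configurations of type $W$ in \cite{BC} are those in which the roots of a finite Coxeter group $W$ satisfy the second condition and all other elements satisfy the first. The equations for mutually orthogonal parts are independent, so it is enough to consider irreducible configurations.

The operators \eqref{LA}--\eqref{LG} have the form \eqref{L} for the inner product $(x_i,x_j)=\mu_i\delta_{ij}$, where $\mu_i=1$ in \eqref{LG}. Each of them therefore defines a configuration. An \emph{isometric image} of a configuration is its image, with the same numbers $c_\alpha$, under a linear map which is defined on its span and preserves inner products.

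\begin{theorem}\label{main}
An irreducible configuration of rank at least nine is a generalised locus configuration if and only if it is an isometric image of the configuration of one of the operators $L_A$, $L_{BC}$, $L_G$.
\end{theorem}

If the form on the span is non-degenerate, passing to an isometric image amounts to a Euclidean motion and to adding or removing variables on which the potential does not depend. The only degenerate case is $L_A$ with $\sum\mu_i^{-1}=0$. There the function $\sum x_i/\mu_i$ spans the radical, and may also be sent to a constant.

We state two consequences, which are proved together with the theorem in Section \ref{Ssolve}.

\begin{corollary}\label{intCor}
Every irreducible locus configuration of rank at least nine is a translate of a linear one. It is given by $L_A$ or $L_{BC}$ with $(h_1,h_2,h_3)=(1,m,-1-m)$, $m\in\N$, and the following is a complete list, where $p\in\{m,-1-m\}$:
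\begin{enumerate}
\item the Coxeter configurations of types $A$, $B$, $D$, that is, $L_A$ or $L_{BC}$ with $\mu=(1,\dots,1)$ and $\ell$ an odd integer;
\item the deformed root systems of type $A$ from \cite{CFV98,CFV99}, that is, $L_A$ with $\mu=(1,\dots,1,p)$;
\item the deformed root systems of type $C$ from \cite{CFV98,CFV99}, that is, $L_{BC}$ with $\mu=(1,\dots,1,p)$ and with $\ell$, $\ell/p$ odd integers;
\item the configurations of \cite{CV01}, that is, $L_A$ with $\mu=(1,\dots,1,m,-1-m)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{GCor}
The operator $L_G$ is completely integrable for every $M\geq2$.
\end{corollary}

\subsection{Closed systems}
Let $V$ be a finite-dimensional complex vector space with a symmetric bilinear form, possibly degenerate. Let $\A$ be a finite spanning set of pairwise non-proportional non-isotropic vectors. We refer to the non-zero multiples of its elements as \emph{roots}, and always count roots up to proportionality. A \emph{plane} is a two-dimensional subspace. Rank and irreducibility are defined as above. We call $\A$ a \emph{closed system} if it has the following property.

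\medskip
\noindent(C) \emph{If $\alpha,\beta$ are distinct roots with $(\alpha,\beta)\neq0$, then for some $\tau\neq0$ the vector $\beta+\tau\alpha$ is a root not orthogonal to $\alpha$.}
\medskip

Such a vector will be called a \emph{shift of $\beta$ along $\alpha$}. The roots lying in a given subspace form a closed system in their span. A root is orthogonal to at most one root in any plane containing it. Hence (C) implies that \emph{in a plane with exactly three roots no two of them are orthogonal}.

\begin{lemma}\label{closedLemma}
Equation \eqref{locus} holds if and only if it holds separately for the elements of $\A$ in each plane through $\alpha$. Every generalised locus configuration is a closed system in its span.
\end{lemma}

\begin{proof}
The first statement is the reduction to two dimensions used in \cite{CFV99}. The restrictions of $\beta,\gamma\in\A\setminus\{\alpha\}$ to the hyperplane $\alpha(x)=0$ are proportional exactly when $\alpha,\beta,\gamma$ lie in one plane. Negative powers of pairwise non-proportional affine-linear functions are linearly independent, so the equation splits. Now \eqref{locus} with $j=1$ holds for every $\alpha$. If $(\alpha,\beta)\neq0$, the term of $\beta$ must be cancelled by another non-zero term from the same plane. This is (C).
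\end{proof}

Let $e_1,\dots,e_M$ be an orthogonal basis of a complex Euclidean space, with $(e_i,e_i)=\mu_i\neq0$, and let $q\in\N$. Consider the vectors
\begin{equation}\label{mono}
e_i-\zeta e_j,\qquad i<j,\quad\zeta^q=1,
\end{equation}
and, if $q\geq2$, add to them any subset of $\{e_1,\dots,e_M\}$. We call a system \emph{monomial} if its roots form an isometric image of such a set. The kernel of an isometric map lies in the radical. So the map is injective, except possibly when $q=1$ and $\sum\mu_i^{-1}=0$; in that case its kernel may be the line spanned by $\sum e_i/\mu_i$.

\begin{theorem}\label{closedThm}
Every irreducible closed system of rank at least nine is monomial.
\end{theorem}

The proof occupies the next three sections.

\section{The number of non-orthogonal pairs}\label{Spairs}

In this and the following two sections $\A$ is an irreducible closed system of $N$ roots, and $r=\dim V$. For $f\in V^*$ let $S(f)$ be the set of roots on which $f$ does not vanish. For $v\in V$ we write $S(v)$ for the set of roots not orthogonal to $v$. Put
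$$w(\alpha)=|S(\alpha)|,\qquad W(f,g)=\operatorname{span}\big(S(f)\cap S(g)\big).$$
If $X$ is a subspace and $\beta\notin X$ is a root, then shifts of $\beta$ along different roots of $X$ are different. Therefore
\begin{equation}\label{coset}
\text{the coset $\beta+X$ contains at least $1+|S(\beta)\cap X|$ roots.}
\end{equation}

\begin{lemma}\label{basic}
Let $f,g\in V^*$ be non-zero.
\begin{enumerate}
\item[(a)] The set $S(f)$ spans $V$. In particular, $S(f)\cap S(g)\neq\emptyset$.
\item[(b)] A root annihilated by $f$ and $g$ lies in $W(f,g)$ or is orthogonal to it.
\item[(c)] For any roots $\alpha,\beta$ we have $w(\beta)\leq4w(\alpha)$.
\item[(d)] A proper non-zero subspace $X$ contains fewer than $(N/r)\dim X$ roots.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a root $\xi\in\ker f\cap\ker g$ is not orthogonal to some $\beta\in S(f)\cap S(g)$. A shift of $\beta$ along $\xi$ is again in $S(f)\cap S(g)$, so $\xi\in W(f,g)$. This proves (b). For $g=f$ it says that the roots outside the span of $S(f)$ are orthogonal to this span. By irreducibility there are none, which gives (a).

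If $(\alpha,\beta)\neq0$, then \eqref{coset} with $X=\alpha^\perp$ gives $|S(\beta)\cap\alpha^\perp|<w(\alpha)$, so $w(\beta)\leq2w(\alpha)$. By (a), for any two roots there is a root orthogonal to neither, and (c) follows.

For (d), choose a non-zero subspace $X$ maximising $\rho=|\A\cap X|/\dim X$, and suppose that $X\neq V$. By irreducibility some root $\beta\notin X$ is not orthogonal to $X$. The subspace $X\cap\beta^\perp$ has at most $\rho(\dim X-1)$ roots, so $|S(\beta)\cap X|\geq\rho$. By \eqref{coset}, $X+\C\beta$ contains more than $\rho(\dim X+1)$ roots, a contradiction.
\end{proof}

Property (d) is the stability condition of de Borbon and Panov. The next bound is a consequence of their inequality \cite{dBP1,dBP2}. We include the proof, following the method of \cite{dBP2}.

\begin{proposition}\label{avg}
The mean value $\bar w$ of $w(\alpha)$ over $\alpha\in\A$ satisfies $\bar w\leq4N/r-3$.
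\end{proposition}

\begin{proof}
Consider the function $\sum_\alpha\log H(\alpha,\alpha)$ on the Hermitian metrics $H$ on $V$ having determinant $1$ with respect to a fixed metric. Take a sequence of such metrics leaving every compact set, with eigenvalues $e^{y_1}\leq\dots\leq e^{y_r}$. We may assume that their orthonormal eigenbases converge. Let $N_j$ be the number of roots in the span of the first $j$ limit vectors. Up to a bounded term, our function is at least
$$\sum_{j=1}^ry_j(N_j-N_{j-1})=\sum_{j=1}^{r-1}(y_{j+1}-y_j)\Big(\frac{jN}r-N_j\Big),$$
which tends to infinity by Lemma \ref{basic}(d). So the function has a minimum. At the minimum the Hermitian projectors $P_\alpha$ onto the lines $\C\alpha$ satisfy $\sum_\alpha P_\alpha=(N/r)\,\mathrm{Id}$.

If a plane $\pi$ contains $n_\pi\geq3$ roots, then $\operatorname{tr}(\sum_{\alpha\in\pi}P_\alpha)^2\geq n_\pi^2/2$. Since $\operatorname{tr}P_\alpha P_\beta\geq0$ for all pairs, summation over these planes gives
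$$\frac{N^2}r-N=\sum_{\alpha\neq\beta}\operatorname{tr}P_\alpha P_\beta\geq\sum_\pi\Big(\frac{n_\pi^2}2-n_\pi\Big)\geq\frac14\sum_\pi n_\pi(n_\pi-1).$$
By (C), each of the $N(\bar w-1)$ ordered pairs of distinct non-orthogonal roots spans one of these planes. Hence the right-hand side is at least $N(\bar w-1)/4$.
\end{proof}

\section{A criterion for monomial systems}\label{Scrit}

\begin{proposition}\label{crit}
If $W(f,g)$ has codimension at least two for some non-zero $f,g\in V^*$, then $\A$ is monomial.
\end{proposition}

There is no restriction on the rank here. The rest of the section is the proof. We fix a root $\beta\in S(f)\cap S(g)$ and recover the vectors $e_i$ from the planes through it.

Write $W=W(f,g)$. Say that a root has \emph{type $f$} if it is annihilated by $g$ but not by $f$, and define \emph{type $g$} symmetrically. We shall use two observations, the first of which follows from Lemma \ref{basic}(b).
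\begin{enumerate}
\item[(i)] A root which is neither in $W$ nor orthogonal to $W$ has type $f$ or type $g$.
\item[(ii)] If $\gamma$ has type $f$ and $\delta$ has type $g$, then any third root in their plane lies in $W$. In particular, if $\gamma,\delta$ are linearly independent modulo $W$, then $(\gamma,\delta)=0$.
\end{enumerate}

\subsection{The planes through $\beta$}
Let $\pi_i$, $i\in I$, be the planes through $\beta$ which contain at least three roots and do not lie in $W$. A root of $\pi_i$ other than $\beta$ is outside $W$, so it lies on one of the two lines $\pi_i\cap\ker f$, $\pi_i\cap\ker g$. Thus $\pi_i$ has exactly two further roots, $\gamma_i$ of type $f$ and $\delta_i$ of type $g$. We normalise them by
$$\beta=\gamma_i-\delta_i.$$
Write $i\sim j$ if $\gamma_i$ and $\gamma_j$ are proportional modulo $W$. Since $S(\beta)$ spans $V$, the $\gamma_i$ span $V/W$, so there are at least two equivalence classes.

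If $i\not\sim j$, then $(\gamma_i,\delta_j)=0$ by (ii), whence $(\gamma_i,\beta)=(\gamma_i,\gamma_j)=(\gamma_j,\beta)$. Consequently there are constants $a,b$ such that
\begin{equation}\label{ab}
(\gamma_i,\beta)=a,\quad(\delta_i,\beta)=-b,\qquad(\gamma_i,\gamma_j)=a,\quad(\delta_i,\delta_j)=b\quad(i\not\sim j).
\end{equation}
As $\pi_i$ has exactly three roots, $a$, $b$ and $(\gamma_i,\delta_i)$ are non-zero.

For $i\not\sim j$ there is therefore a root $\eta=\gamma_i+\tau\gamma_j$ with $\tau\neq0$. It is independent of $\delta_i$ modulo $W$, and $(\eta,\delta_i)\neq0$. By (ii) it cannot have type $f$. Since $g(\eta)=0$ and $f(\eta)=(1+\tau)f(\beta)$, we get $\tau=-1$, and then $\gamma_i-\gamma_j$ is orthogonal to $W$ by (i). Put
$$e_1=\frac1{|I|}\sum_{i\in I}\gamma_i,\qquad e_2=\frac1{|I|}\sum_{i\in I}\delta_i,\qquad p_i=e_1-\gamma_i=e_2-\delta_i.$$
Then $\beta=e_1-e_2$, and we have shown that
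\begin{equation}\label{onW}
(\xi,\gamma_i)=(\xi,e_1),\qquad(\xi,\delta_i)=(\xi,e_2)\qquad(\xi\in W,\ i\in I).
\end{equation}
Let $D$ be the set of roots in $W$ which are orthogonal to neither $e_1$ nor $e_2$. It contains $\beta$.

\begin{lemma}\label{DLemma}
Every root in $D$ is proportional to $e_1-\lambda e_2$ for some $\lambda\neq0$. Moreover, for every $i\in I$ there is $k\sim i$ with $p_i=\lambda p_k$.
\end{lemma}

\begin{proof}
Normalise $\xi\in D$ by $(\xi,e_1)=a$, and write $(\xi,e_2)=-\lambda b$. Let $\eta=\gamma_i-\tau\xi$ be a shift of $\gamma_i$ along $\xi$. By (i) it has type $f$ or $g$. For $j\not\sim i$ we have $(\eta,\delta_j)=\tau\lambda b\neq0$, so $\eta$ has type $g$ by (ii). Again by (ii), $0=(\eta,\gamma_j)=(1-\tau)a$, so $\tau=1$. Hence $(\eta,\beta)=-\lambda b\neq0$, and therefore
$$\gamma_i-\xi=\lambda\delta_k$$
for some $k\sim i$. The map $i\mapsto k$ is injective, so it permutes $I$. Averaging gives $\xi=e_1-\lambda e_2$, and then $p_i=\lambda p_k$.
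\end{proof}

Finally, let $\pi_k$, $k\in I'$, be the planes through $\beta$ which lie in $W$, contain at least three roots, and meet $D$ only in $\beta$. Every other root of such a plane is orthogonal to $e_1$ or to $e_2$. So there are exactly two of them, $\gamma_k$ and $\delta_k$, and we may arrange that
\begin{equation}\label{Iprime}
\beta=\gamma_k-\delta_k,\qquad(\gamma_k,e_2)=(\delta_k,e_1)=0.
\end{equation}
It follows that $(\gamma_k,e_1)=(\gamma_k,\beta)=a$ and $(\delta_k,e_2)=b$. We define $p_k$ for $k\in I'$ by the same formula as before, and put $J=I\cup I'$.

\subsection{The case $D=\{\beta\}$}
Here $S(\beta)$ consists of $\beta$ and the roots $\gamma_k,\delta_k$, $k\in J$. We claim that
\begin{equation}\label{orth}
(\gamma_k,\delta_l)=0\qquad(k,l\in J,\ k\neq l).
\end{equation}
This is known if $k,l\in I$ and $k\not\sim l$. If exactly one index is in $I$, it follows from \eqref{onW} and \eqref{Iprime}. In the remaining cases, a failure of \eqref{orth} gives a root $\xi=\gamma_k-\tau\delta_l$ in $W$ with $\tau\neq0$. Take $j\in I$, with $j\not\sim k$ if $k\in I$. Then $(\xi,\gamma_j)=a$ and $(\xi,\delta_j)=-\tau b$. Thus $\xi\in D$, so $\xi$ is proportional to $\beta$. This gives $\delta_l\in\pi_k$, a contradiction.

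By \eqref{orth}, $(\gamma_k,\gamma_l)=a$ for all $k\neq l$. A third root in the plane of $\gamma_k,\gamma_l$ lies in neither $\pi_k$ nor $\pi_l$. It is orthogonal to $\delta_j$ for $j\neq k,l$, so it does not lie in $\pi_j$ either. Hence it is orthogonal to $\beta$, which shows that $\gamma_k-\gamma_l$ is a root.

Conversely, let $\xi$ be a root orthogonal to $\beta$. Since $S(\beta)$ spans $V$, it is not orthogonal to some $\gamma_k$. A shift $\xi+\tau\gamma_k$ of $\xi$ along $\gamma_k$ belongs to $S(\beta)$. It is not in $\pi_k$, because $\xi$ is not, and by \eqref{orth} it is not proportional to any $\delta_l$. So it equals $\tau\gamma_l$ for some $l\neq k$, and $\xi$ is proportional to $\gamma_k-\gamma_l$.

Now take orthogonal vectors $\epsilon,\epsilon'$ and $\epsilon_k$, $k\in J$, whose squares are the non-zero numbers $a$, $b$ and $(\gamma_k,\delta_k)$. The map $\epsilon-\epsilon'\mapsto\beta$, $\epsilon-\epsilon_k\mapsto\gamma_k$ is isometric. It exhibits $\A$ as a monomial system with $q=1$.

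\subsection{The case $D\neq\{\beta\}$}
By Lemma \ref{DLemma}, $D$ contains a root $e_1-\lambda_0e_2$ with $\lambda_0\neq0,1$, and spans the plane $\pi_0=\langle e_1,e_2\rangle\subset W$. In the normalisation of that lemma, both this root and $\beta$ have product $a$ with $e_1$. Hence
$$(e_1,e_2)=0,\qquad(e_1,e_1)=a,\qquad(e_2,e_2)=b.$$
By \eqref{onW} and \eqref{Iprime}, the set $P=\{p_k:k\in J\}$ is orthogonal to $\pi_0$. Its elements are non-isotropic, as $(p_k,p_k)=(\gamma_k,\delta_k)$. We claim that
\begin{equation}\label{star}
\begin{gathered}
\text{a root neither in $\pi_0$ nor orthogonal to $\pi_0$ is proportional}\\
\text{to $e_1-p$ or to $e_2-p$ for some $p\in P$.}
\end{gathered}
\end{equation}
This is clear for roots in $S(\beta)$. Any other such root $\xi$ has $(\xi,e_1)=(\xi,e_2)\neq0$. It is outside $W$, since $D\subset\pi_0$, so it has type $f$ or $g$. Choose $i\in I$ with $\gamma_i$ independent of $\xi$ modulo $W$, and $k\sim i$ with $p_i=\lambda_0p_k$. By (ii) and $(\xi,\beta)=0$, the root $\xi$ is orthogonal to $\gamma_i$ and $\gamma_k$. Then
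$$(\xi,e_1)=(\xi,p_i)=\lambda_0(\xi,p_k)=\lambda_0(\xi,e_1),$$
a contradiction. This proves \eqref{star}.

Let $\Lambda$ be the set of $\lambda\neq0$ such that $e_1-\lambda e_2$ is a root, and let $p,p'\in P$. By \eqref{star}, a third root in the plane of $e_1-p$ and $e_1-\lambda e_2$ must be $\lambda e_2-p$, so $p/\lambda\in P$. If $(p,p')\neq0$, then the plane of $e_1-p$ and $e_2-p'$ has a third root. It lies in $\pi_0$ by \eqref{star}, so $p\in\Lambda p'$. Taking $p'=p/(\lambda\lambda')$ shows that the finite set $\Lambda$ is closed under multiplication. Thus $\Lambda$ is the group of $q$-th roots of unity for some $q\geq2$, and
$$P=\Lambda e_3\cup\dots\cup\Lambda e_M$$
with pairwise orthogonal non-isotropic $e_3,\dots,e_M$. Since $S(\beta)$ spans $V$, the vectors $e_1,\dots,e_M$ form a basis.

A root $\xi$ orthogonal to $\pi_0$ is not orthogonal to some $e_1-p$. By \eqref{star}, a shift of $e_1-p$ along $\xi$ has the form $e_1-p'$, so $\xi$ is proportional to $p-p'$. Conversely, if $p,p'$ are not proportional, then the plane of $e_1-p$ and $e_1-p'$ has a third root, which by \eqref{star} is $p-p'$. Hence $\A$ is monomial, and Proposition \ref{crit} is proved.

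\section{Proof of Theorem \ref{closedThm}}\label{Scount}

We may assume that the form on $V$ is non-degenerate. Indeed, the image of $\A$ in the quotient by the radical is an irreducible closed system of the same rank. Suppose that it is monomial, and let $f,g$ be the inner products with its roots $e_1-e_2$ and $e_3-e_4$. The corresponding space $W(f,g)$ has dimension at most four. The pull-backs of $f,g$ to $V$ then satisfy the hypothesis of Proposition \ref{crit}, so $\A$ is monomial as well.

From now on the form is non-degenerate and $r\geq9$. Suppose that $\A$ is not monomial. By Proposition \ref{crit}, every space $W(f,g)$ has codimension at most one.

\subsection{An estimate for an orthogonal pair}
Fix two orthogonal roots $\alpha_1,\alpha_2$, and put
$$U=\langle\alpha_1,\alpha_2\rangle^\perp,\qquad Z=\A\cap U,\qquad T=S(\alpha_1)\cap S(\alpha_2),\qquad t=|T|/2.$$
The space $U$ is non-degenerate, of dimension $s=r-2$.

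\begin{lemma}\label{estimate}
We have $|Z|\leq st/2+1$. If $r=9$, then also $|Z|\leq13t/4+6$.
\end{lemma}

\begin{proof}
Let $W=\operatorname{span}T$. For $\beta\in T$ put $z(\beta)=|S(\beta)\cap U|$, and let $\beta'$ be a shift of $\beta$ along $\alpha_1$. Then $\beta'\in T$, and $\beta'$ has the same $U$-component as $\beta$. The roots in $\beta+U$ and those in $\beta'+U$ form disjoint subsets of $T$. Therefore
\begin{equation}\label{half}
\text{one of the cosets $\beta+U$, $\beta'+U$ contains at most $t$ roots,}
\end{equation}
and $z(\beta)\leq t-1$ by \eqref{coset}. We also see that $\alpha_1\in W$, and likewise $\alpha_2\in W$. So the $U$-components of the roots in $T$ span $W\cap U$.

Suppose that the inner products with $\beta_1,\dots,\beta_d\in T$ form a coordinate system on a subspace $X\subset U$. At most $d$ roots of $X$ have only one non-zero coordinate. Counting non-zero coordinates, we get
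\begin{equation}\label{coord}
2|Z\cap X|\leq\sum_{i=1}^d\big(z(\beta_i)+1\big)\leq dt.
\end{equation}

\smallskip
\noindent\emph{Case 1: $W$ is a non-degenerate hyperplane.}
By Lemma \ref{basic}(b), at most one root of $Z$ lies outside $W$. Applying \eqref{coord} to $X=W\cap U$ gives $|Z|\leq(s-1)t/2+1$, which implies both estimates.

\smallskip
\noindent\emph{Case 2: $W=v^\perp$ with $v\neq0$ isotropic.}
Here $v\in W\cap U$, and $Z\subset W$ by Lemma \ref{basic}(b). Among the planes $\pi$ with $v\in\pi\subset W\cap U$, choose one with the largest number $k$ of roots. Inner products with suitable $s-2$ elements of $T$ are coordinates on $(W\cap U)/\C v$, and at most $k$ roots project to each coordinate axis. Hence
\begin{equation}\label{twins}
2|Z|\leq(s-2)(t-1+k).
\end{equation}
This suffices if $k\leq1$. Otherwise $k\geq3$ by (C), since no two roots of $\pi$ are orthogonal. We shall prove that
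\begin{equation}\label{twinbound}
t\geq(s-2)(k-2).
\end{equation}
Together with \eqref{twins} this gives $2|Z|\leq(s-1)t+s-2\leq st$, and both estimates follow.

The set $F=S(\alpha_1)\cap S(v)$ is disjoint from $W$, so it lies in $\alpha_2^\perp$. It spans this hyperplane by Proposition \ref{crit}. Normalise its elements by $(\gamma,v)=1$. Their $U$-components span $U$, so they take at least $s-2$ values modulo $\pi$. Shifts along $\alpha_1$ preserve $F$ and do not change $U$-components. Thus $F$ meets at least $2(s-2)$ cosets of $\pi$, and all roots in these cosets are normalised elements of $F$.

Choose $\delta\in S(\alpha_2)\cap S(v)$; it is orthogonal to $\alpha_1$. Each element of $S(v)$ is orthogonal to at most one root of $\pi$. So each of our cosets has at least $k$ roots, and if one of them is orthogonal to $\delta$, then at least $k-2$ of its shifts along roots of $\pi$ are not. Hence at least $2(s-2)(k-2)$ roots $\gamma\in F$ are not orthogonal to $\delta$. For each of them the plane $\langle\gamma,\delta\rangle$ has a third root, which lies in $T$. These planes are distinct, since each meets $\alpha_2^\perp$ in a single line. This proves \eqref{twinbound}.

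\smallskip
\noindent\emph{Case 3: $W=V$.}
Now \eqref{coord} applies to any subspace of $U$, and gives $|Z|\leq st/2$. It remains to improve this for $s=7$. If $Z$ does not span $U$, then $|Z|\leq3t$. Assume that it does. There are three possibilities.

\smallskip
(a) \emph{$Z$ is reducible.} Then $U=U_1\oplus U_2$ is an orthogonal sum of non-zero subspaces with $Z\subset U_1\cup U_2$. We claim that some $\beta\in T$ with non-zero $U$-component has $z(\beta)\leq t/2$.

Suppose first that some $\beta\in T$ has non-zero components in both summands, and let $z_i=|S(\beta)\cap U_i|\geq1$. Successive shifts along roots of $U_1$ and $U_2$ give at least $(z_1+1)(z_2+1)\geq2z(\beta)$ roots in each of $\beta+U$, $\beta'+U$. The claim follows from \eqref{half}. Otherwise choose $\beta_1,\beta_2\in T$ with $U$-components in $U_1\setminus\{0\}$ and $U_2\setminus\{0\}$. The roots $\beta_i,\beta_i'$ and their shifts along roots of $U_i$ give $2(z(\beta_i)+1)$ elements of $T$ with $U$-component in $U_i\setminus\{0\}$. So $z(\beta_1)+z(\beta_2)\leq t$, and the claim again follows.

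Using this $\beta$ for one of the coordinates in \eqref{coord}, we obtain $2|Z|\leq6t+t/2+1$.

\smallskip
(b) \emph{$Z$ is irreducible and monomial.} If $q=1$, then $M\leq9$ and $|Z|\leq36$. Since $|Z|\leq7t/2$, we have $|Z|\leq13t/4+|Z|/14<13t/4+3$.

If $q\geq2$, then $|Z|\leq21q+7$, and it is enough to show that $t\geq7q$. By \eqref{half} there is $\beta\in T$ with non-zero $U$-component such that $\beta+U$ has at most $t$ roots. Suppose that the $U$-component of one of these roots involves $d\geq2$ of the basis vectors $e_1,\dots,e_7$. Then this root is non-orthogonal to at least
$$d(7-d)q+\binom d2(q-1)\geq7q$$
roots of $Z$, and \eqref{coset} applies. Otherwise all the $U$-components lie on the axes. A shift along $e_i-\zeta e_j$ must then take the component $ye_i$, $y\neq0$, to $y\zeta e_j$. Repeating this produces $7q$ roots in the coset.

\smallskip
(c) \emph{$Z$ is irreducible and not monomial.} Take coordinates on $U$ given by $\beta_1,\dots,\beta_7\in T$. The \emph{support} of a root is the set of indices of its non-zero coordinates. The sum $\Sigma$ of the sizes of the supports over $Z$ is at most $7(t-1)$. Let $k$ be the largest number of roots having the same two-element support, say $\{6,7\}$, and let $\pi$ be the corresponding coordinate plane. Then
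\begin{equation}\label{sig1}
\Sigma\geq3|Z|-14-21k.
\end{equation}

Let $1\leq i<j\leq5$. By Proposition \ref{crit} applied to $Z$, the roots with $i,j$ in their support span a subspace of $U$ of codimension at most one. So one of them, $\xi$, is not orthogonal to $\pi$. Let $B$ be the part of its support in $\{1,\dots,5\}$. By \eqref{coset}, the coset $\xi+\pi$ has at least $k$ roots. All their supports meet $\{1,\dots,5\}$ in $B$, and all but at most one have size at least $|B|+1$. The distinct sets $B$ obtained in this way cover all pairs in $\{1,\dots,5\}$. They thus form a connected hypergraph on five vertices, so $\sum(|B|-1)\geq4$. Different sets $B$ give different roots, and therefore
\begin{equation}\label{sig2}
\Sigma\geq2|Z|-7+4(k-1).
\end{equation}
Adding \eqref{sig1} and \eqref{sig2} with coefficients $4$ and $21$ gives $25\Sigma\geq54|Z|-287$. Thus $54|Z|\leq175t+112$. Since $175/54<13/4$, the lemma follows.
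\end{proof}

\subsection{The double count}
We have $|Z|=N-w(\alpha_1)-w(\alpha_2)+|T|$. So Lemma \ref{estimate} gives
\begin{equation}\label{Tlower}
|S(\alpha_1)\cap S(\alpha_2)|\geq\kappa\big(N-6-w(\alpha_1)-w(\alpha_2)\big),\qquad
\kappa=\begin{cases}8/5,&r=9,\\4/(r-6),&r\geq10.\end{cases}
\end{equation}
We sum this over all ordered pairs of orthogonal roots.

On the left, a root $\beta$ is counted once for each ordered orthogonal pair in $S(\beta)$. By (C), the planes through $\beta$ divide $S(\beta)\setminus\{\beta\}$ into groups of size at least two. A root $\alpha_1\in S(\beta)$ is orthogonal to at most one member of each group. Hence $\beta$ is counted fewer than $w(\beta)^2/2$ times. On the right, each $\alpha$ is orthogonal to $N-w(\alpha)$ roots. We obtain
\begin{equation}\label{sum}
\sum_{\alpha\in\A}\Big(\Phi\big(w(\alpha)\big)-\frac{w(\alpha)^2}2\Big)<0,\qquad\Phi(w)=\kappa(N-w)(N-6-2w).
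\end{equation}
Proposition \ref{avg} shows that
$$\Phi(\bar w)\geq\kappa(r-4)(r-8)\frac{N^2}{r^2},\qquad\frac{\bar w^2}2\leq\frac{8N^2}{r^2}.$$

If $9\leq r\leq22$, then $\kappa\geq1/4$, so $\Phi(w)-w^2/2$ is convex. Also $\kappa(r-4)(r-8)\geq8$. By Jensen's inequality the sum in \eqref{sum} is non-negative, a contradiction.

If $r\geq23$, then by Lemma \ref{basic}(c) the mean of $w(\alpha)^2/2$ is at most $2\bar w^2\leq32N^2/r^2$. The mean of $\Phi(w(\alpha))$ is at least $\Phi(\bar w)\geq60N^2/r^2$. This again contradicts \eqref{sum}, and Theorem \ref{closedThm} is proved.

\section{Solution of the locus equations}\label{Ssolve}

We now prove Theorem \ref{main}. Let $\A$ be an irreducible generalised locus configuration of rank at least nine. By Lemma \ref{closedLemma} and Theorem \ref{closedThm} it is monomial, with $M\geq9$. A non-zero vector in the kernel of the isometric map has $M$ non-zero coordinates, so the map is injective on the span of any three roots. By Lemma \ref{closedLemma} it therefore does not change the locus equations. We may thus work with the system \eqref{mono} itself, regarding $e_i$ as the coordinate function $x_i$. We write $c_i$ for the coupling $c_{e_i}$, with $c_i=0$ if $e_i$ is not a root.

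There are three kinds of planes spanned by roots: planes with just two roots, which are orthogonal and impose no condition; planes with three roots involving three indices; and, for $q\geq2$, the coordinate planes.

\subsection{Planes involving three indices}
For $q=1$ and integer multiplicities the following calculation is that of \cite{CV01}. Call the vectors $\zeta e_i$ with $\zeta^q=1$ \emph{points}. Let $p_1,p_2,p_3$ be points on three different axes, and put $\nu_i=(p_i,p_i)$. In the plane spanned by their differences, the locus equations at $p_1-p_2$ read
\begin{equation}\label{triple}
c_{p_1-p_3}(\nu_1+\nu_3)\nu_1^{2j-1}=c_{p_2-p_3}(\nu_2+\nu_3)\nu_2^{2j-1}.
\end{equation}
Any two pairs of points on different axes are connected by a chain of such triples. So the equations with $j=1$ say precisely that
\begin{equation}\label{theta}
c_{p_1-p_2}\,\nu_1\nu_2(\nu_1+\nu_2)=-2\sigma
\end{equation}
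for a constant $\sigma\neq0$, independent of the pair. Replacing $p_1,p_2$ by $\zeta p_1,\zeta p_2$ does not change the root, and multiplies the left-hand side by $\zeta^6$. Hence
$$q\in\{1,2,3,6\}.$$

Suppose that $\nu_1\neq\nu_2$. Since $p_1-p_2$ is not isotropic, $\nu_1^2\neq\nu_2^2$, and \eqref{triple} fails for $j=2$. So $p_1-p_2$ has multiplicity $1$, and $\nu_1\nu_2(\nu_1+\nu_2)=-\sigma$. Put $h_1=\mu_1$, and let $h_2,h_3$ be the solutions $h$ of the equation $h_1h(h_1+h)=-\sigma$. Then
$$h_1+h_2+h_3=0,\qquad h_1h_2h_3=\sigma,$$
and the square of every point on the axes $e_2,\dots,e_M$ belongs to $\{h_1,h_2,h_3\}$. For $q=1$, formula \eqref{theta} now gives the operator $L_A$.

\subsection{Coordinate planes}
Let $q=2$. In the plane $\langle e_i,e_j\rangle$ the first locus equation at either of $e_i\pm e_j$ is
$$c_i\mu_i^2-c_j\mu_j^2-\frac{\sigma(\mu_i-\mu_j)}{4\mu_i\mu_j}=0.$$
If $\mu_i\neq\mu_j$, then $\sigma=-\mu_i\mu_j(\mu_i+\mu_j)$. So in all cases the equation says that $(4c_i+1)\mu_i^2=(4c_j+1)\mu_j^2$. Denoting the common value by $\ell^2$, we obtain $L_{BC}$.

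Let $q=3$ or $q=6$. The points on each axis have three different squares, which must be $h_1,h_2,h_3$. Replacing each $e_i$ by a suitable point on its axis and rescaling, we may assume that all $\mu_i=1$. Then $h_1,h_2,h_3$ are the cube roots of unity, and $\sigma=1$. By \eqref{theta},
\begin{equation}\label{cyc}
c_\beta(\beta,\beta)=-2\zeta^{-2}\qquad\text{for }\beta=e_i-\zeta e_j.
\end{equation}
Evaluate the first locus equation at $e_i-\zeta e_j$, in the coordinate plane, at $x_i=\zeta$, $x_j=1$. After multiplication by $\zeta^3$ it becomes
$$c_i-\zeta^4c_j-2\sum_\eta\frac{\zeta^{-2}\eta^{-2}+\eta^{-1}}{(1-\eta)^3}=0,$$
where $\eta$ runs over the $q$-th roots of unity other than $1$. The substitution $\eta\mapsto\eta^{-1}$ shows that
$$C:=2\sum_\eta\frac{\eta^{-1}}{(1-\eta)^3}=-2\sum_\eta\frac{\eta^{-2}}{(1-\eta)^3}.$$
So the equation is $c_i-C=\zeta^4(c_j-C)$. It holds for all $\zeta$ exactly when $c_i=c_j=C$. Averaging the two expressions for $C$, we find
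$$C=\sum_\eta\frac{\eta^3}{|1-\eta|^2}=\begin{cases}2/3,&q=3,\\-19/12,&q=6.\end{cases}$$

For $q=3$ the coupling $2/3$ is not of the form $m(m+1)$ with $m\in\N$, and the reflection $x_i\mapsto-x_i$ does not preserve the poles. This case is therefore impossible. For $q=6$ we obtain $L_G$, in view of \eqref{cyc} and the identity
$$\sum_{\zeta^6=1}\frac{\zeta^{-2}}{(x-\zeta y)^2}=\frac{18x^2y^2(x^6+y^6)}{(x^6-y^6)^2}.$$

\subsection{The converse and the corollaries}
Consider any of the operators $L_A$, $L_{BC}$, $L_G$, with arbitrary $M\geq2$. If $p_1,p_2$ have equal squares, the reflection corresponding to $p_1-p_2$ is a signed transposition of coordinates preserving the operator. The operators $L_{BC}$ and $L_G$ are also even in each $x_i$. All other roots $p_1-p_2$ have $\nu_1\neq\nu_2$, so $\nu_1\nu_2(\nu_1+\nu_2)=-\sigma$ and their multiplicity is $1$ by \eqref{theta}. The calculations above verify the first locus equation for them in every plane. This completes the proof of Theorem \ref{main}.

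\begin{proof}[Proof of Corollary \ref{GCor}]
We have just seen that $L_G$ comes from a linear locus configuration of type $B_M$ in the sense of \cite{BC}. The main theorem of \cite{BC} states that, for a linear locus configuration of type $W$ in $\C^n$, the operator $L$ belongs to a commutative algebra of differential operators with $n$ algebraically independent elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intCor}]
A generalised locus configuration is a locus configuration exactly when all its couplings have the form $m(m+1)$, $m\in\N$. This excludes $L_G$. In the other two cases some value among the $\mu_i$ is repeated. After relabelling and rescaling, it is $h_1=1$.

By \eqref{theta}, the coupling of $e_i-e_j$ for $\mu_i=\mu_j=h$ is $-\sigma/h^3$. For $h=1$ it equals $h_2(h_2+1)$, so $\{h_2,h_3\}=\{m,-1-m\}$ with $m\in\N$. For $h=m\geq2$ and for $h=-1-m$ it is less than $2$. Hence each value $\mu_i\neq1$ occurs at most once. In particular $\sum\mu_i^{-1}>0$, so the span of the configuration is non-degenerate and the hyperplanes have a common point.

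For $L_A$ there are no further conditions. For $L_{BC}$ the remaining condition is that all $\ell/\mu_i$ are odd integers. Then all $\mu_i$ are odd, so at most one of them differs from $1$. This gives the stated list.
\end{proof}

\begin{remark}
The Baker-Akhiezer arrangements of \cite{CV90,FHV} are locus configurations which also satisfy $\sum_{\beta\neq\alpha}m_\beta(\alpha,\beta)/\beta(x)=0$ on each hyperplane $\alpha(x)=0$; see \cite[Theorem 1.2]{FJ}. For three indices with $\mu$-values $1,1,p$, where $p\neq1$, this forces $p=m$. So in rank at least nine the irreducible ones are the Coxeter arrangements and the two deformed series whose Macdonald-Mehta integrals are studied in \cite{FHV}.
\end{remark}

\section{Concluding remarks}

The classification of irreducible configurations is now reduced to ranks at most eight. These involve only boundedly many variables, even when the form on the span is degenerate. Indeed, a system of rank $\rho$ has no $\rho+1$ pairwise orthogonal roots, so $\bar w\geq N/\rho$ by Tur\'an's theorem. Proposition \ref{avg} then gives $\dim V<4\rho$. Our double count gives nothing in ranks three to eight, since the factor $r-8$ is no longer positive. This range contains the exceptional root systems and the exceptional examples of \cite{SV,Fei}.

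The operator $L_G$ deserves a separate study. Its derivation suggests that it is a folding of $L_A$ at the point where $h_1,h_2,h_3$ are the cube roots of unity, so that a rotation of the coordinate permutes the three species of particles. It would be interesting to have explicit formulas for its quantum integrals and eigenfunctions, and to find the corresponding integral of Macdonald-Mehta type.

Finally, Theorem \ref{closedThm} does not depend on the exponent in the locus equations. The proof of Lemma \ref{closedLemma} applies equally to the equations $\sum_{\beta\neq\alpha}k_\beta(\alpha,\beta)/\beta(x)=0$ on $\alpha(x)=0$, with non-zero complex weights $k_\beta$. These arise for $\vee$-systems \cite{CV01} and for the pseudo-ground states of deformed Calogero-Moser operators \cite{SV,FHV}. Their irreducible solutions of rank at least nine without isotropic vectors are therefore monomial as well.

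\end{document}
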